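\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Critical data with angular regularity]{Failure of critical well-posedness with angular regularity for nonlinear wave and Dirac equations in $(1+3)$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Hong (arXiv:2207.02412) asserts global well-posedness and scattering, for small critical Sobolev data with one angular derivative, for a quadratic wave equation and for a Dirac equation of Hartree type. These two theorems cannot be given a simpler proof, because they are false as stated. The wave equation has arbitrarily small $C_0^\infty$ data whose solution grows at least like $\sqrt{\log t}$ in $\dot H^{1/2}$. The Dirac equation exhibits norm inflation. We then show that the Dirac theorem becomes true with an arbitrarily small amount of extra Sobolev regularity. The proofs need no $U^p$--$V^p$ spaces and no decompositions by modulation, cubes or sectors.
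\end{abstract}

\maketitle

\section{Introduction}
In three space dimensions free waves decay slowly, and the Strichartz estimates often fail to control a nonlinearity at the scale-invariant regularity. A well-known remedy is to ask that the data be regular with respect to the rotation fields $\Omega_{ij}=x_i\partial_j-x_j\partial_i$; see \cite{mnno,ster,ster2}. Following this line, Hong \cite[Theorems 1.1 and 1.2]{hong} states small data scattering at the critical regularity for two model equations.

This paper began as an attempt to shorten those proofs. It does not reprove the two theorems: we give a counterexample to each. For the Dirac equation we also prove a corrected statement, which is sharp in the Sobolev exponent. For the wave equation we do not offer a general replacement.

The argument in \cite{hong} breaks down in the low-output interactions. In Sections 3.1.1 and 4 there, two inputs of frequency $\lambda$ are cut into cubes of size $\mu\ll\lambda$, and the products of matching pieces are summed in $\ell^2$. However, all these products have Fourier support in the same ball $|\xi|\lesssim\mu$, and they are not almost orthogonal. In our examples they add up coherently and produce a logarithm. See also Remark \ref{rem-lemma}.

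\subsection{Quadratic nonlinear wave equations}
With $\Box=\partial_t^2-\Delta$, the first model is
\begin{equation}\label{wave}
\Box u=|\nabla|^{-1}Q(\overline u,u),\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1).
\end{equation}
The unknown is complex-valued, and $Q$ is a linear combination of the null forms
$$Q_{ij}(u,v)=\partial_iu\,\partial_jv-\partial_ju\,\partial_iv,\qquad Q_0(u,v)=\partial_tu\,\partial_tv-\nabla u\cdot\nabla v.$$
(The other sign convention for $\Box$ amounts to replacing $u$ by $-u$.) Put $\langle\Omega\rangle=(1-\Delta_{\Sp})^{1/2}$ and $\|f\|_{\dot H^s_\sigma}=\|\langle\Omega\rangle^\sigma f\|_{\dot H^s}$, and define $H^s_\sigma$ and $L^2_\sigma$ likewise. Theorem 1.1 of \cite{hong} asserts that \eqref{wave} is globally well-posed and scatters for small data in $\dot H^{1/2}_1\times\dot H^{-1/2}_1$, the principal case being $Q=Q_{ij}$.

By a \emph{solution} of \eqref{wave} we mean any distributional solution such that $(u,\partial_tu)$ is continuous in time with values in $\dot H^{1/2}\times\dot H^{-1/2}$; see Section \ref{sec-null}. Our first result therefore does not depend on a choice of iteration space.

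\begin{thm}\label{thm-wave}
Let $Q=Q_{12}$. There exist $f_0,f_1\in C_0^\infty(\R^3)$ and $\ep_0,c,C>0$ with the following property. For $0<\ep\le\ep_0$, the problem \eqref{wave} with data $(\ep f_0,\ep f_1)$ has exactly one solution on each interval $[0,T]$, and
\begin{equation}\label{growth}
\|u(t)\|_{\dot H^{1/2}}\ge c\,\ep^2\sqrt{\log t}-C\ep\qquad(t\ge1).
\end{equation}
In particular $u$ does not scatter in $\dot H^{1/2}\times\dot H^{-1/2}$. Moreover, for all $\sigma\ge0$ and $T,\delta,N>0$ there are $C_0^\infty$ data of norm at most $\delta$ in $\dot H^{1/2}_\sigma\times\dot H^{-1/2}_\sigma$ whose solution satisfies $\|u(T)\|_{\dot H^{1/2}}\ge N$.
\end{thm}

Thus scattering and continuous dependence both fail, however many angular derivatives are assumed.

\subsubsection{Relation to the Maxwell--Klein--Gordon equations}
Equation \eqref{wave} is modelled on the equation for the vector potential in the Coulomb gauge \cite{klma}. Charge escaping to null infinity is known to leave a homogeneous tail of degree $-1$ in the potential. See Candy, Kauffman and Lindblad \cite{ckl} for the Lorenz gauge, and Lindblad and Schlue \cite{lisc} for general sources near the light cone. In physics the corresponding phenomenon is the infrared divergence of Bloch and Nordsieck \cite{blno}. Such a tail just fails to lie in $\dot H^{1/2}$, and this known mechanism is behind \eqref{growth}. What we add is a solution of \eqref{wave} whose tail can be computed from a linear equation in one space variable.

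\subsection{Cubic Dirac equations}
The second model is
\begin{equation}\label{dirac}
-i\gamma^\mu\partial_\mu\psi+m\psi=[V*(\psi^\dagger\psi)]\gamma^0\psi,\qquad\psi|_{t=0}=\psi_0,\qquad V(x)=\frac{e^{-b|x|}}{4\pi|x|}.
\end{equation}
Here $m,b>0$, $\psi:\R^{1+3}\to\mathbb C^4$, and the $\gamma^\mu$ are the gamma matrices in the Dirac representation. Theorem 1.2 of \cite{hong} asserts global well-posedness and scattering for small data in $L^2_1$.

We call a distributional solution $\psi\in C([0,T];L^2)$ \emph{admissible} if $\|\psi(t)\|_{L^2}\le\|\psi_0\|_{L^2}$ for all $t$. Smooth solutions and solutions of the frequency-truncated equation conserve charge. Hence their limits are admissible, and this covers the solutions that a contraction argument as in \cite{hong} would produce.

\begin{thm}\label{thm-ill}
For all $\sigma\ge1$ and $T,\delta,N>0$ there is $\psi_0\in C_0^\infty(\R^3;\mathbb C^4)$ with $\|\psi_0\|_{L^2_\sigma}\le\delta$ such that every admissible solution of \eqref{dirac} on $[0,T]$ satisfies $\|\psi(T)\|_{L^2_1}\ge N$.
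\end{thm}

Hence there is no charge-conserving solution map that is continuous at the origin of $L^2_1$, even locally in time. The next theorem shows that only the endpoint fails. The space $X^s\subset C_b(\R;H^s_1)$ is defined in Section \ref{sec-aux}.

\begin{thm}\label{thm-gwp}
Let $0<s<1$. If $\|\psi_0\|_{H^s_1}$ is sufficiently small, then \eqref{dirac} has a unique global solution in $X^s$. It is a Lipschitz function of $\psi_0$ and scatters in $H^s_1$ as $t\to\pm\infty$. The same holds for the boson star equation
\begin{equation}\label{boson}
-i\partial_tu+\sqrt{m^2-\Delta}\,u=(V*|u|^2)u.
\end{equation}
\end{thm}

\subsubsection{Relation to earlier work on Hartree-type equations}
Herr and Tesfahun \cite{hete} proved scattering for \eqref{boson} in $H^s$ for $s>\frac12$, and for $s>0$ if the data are radial. For the local theory with the Coulomb potential see Herr and Lenzmann \cite{hele}. The result closest to Theorem \ref{thm-gwp} is due to Yang \cite{yang}, who treats both equations in $H^s_1$ for $s>\frac14$ by means of $U^p$--$V^p$ spaces. We use instead the trace lemma of Hoshiro \cite{hosh} and Fang and Wang \cite{fawa}, together with a form of Newton's theorem on spherical shells. Estimating radial convolutions sphere by sphere is an idea found in Cho and Nakanishi \cite{chna}.

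The proof of Theorem \ref{thm-ill} adapts the nonlinear phase argument of Christ, Colliander and Tao \cite{cct}. Our phase is a short-distance analogue of the logarithmic correction in Pusateri's modified scattering theorem \cite{pusa}. The example says nothing against the critical result \cite{chl} for the density $\psi^\dagger\gamma^0\psi$, since that density vanishes on our leading profile. We do not claim Theorem \ref{thm-ill} for \eqref{boson}.

\medskip
Section 2 collects algebraic facts and two linear estimates. Theorems \ref{thm-wave}, \ref{thm-ill} and \ref{thm-gwp} are proved in Sections 3, 4 and 5, which are independent of one another.

\subsection*{Notations}
\begin{enumerate}
\item We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$, and $A\approx B$ if $A\lesssim B\lesssim A$. Constants may depend on $m,b,s$. We put $\langle t\rangle=(1+t^2)^{1/2}$ and $\langle\xi\rangle_m=(m^2+|\xi|^2)^{1/2}$.
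\item Polar coordinates are $x=r\omega$ and $\xi=\rho\theta$, and $\widehat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$. The norm of $L^p(\R^3)$ is $\|\cdot\|_p$, and $L^2_rL^q_\omega=L^2(r^2dr;L^q(\Sp))$. We write $\partial=(\partial_t,\nabla)$.
\end{enumerate}

\section{Preliminaries}

\subsection{Null forms}\label{sec-null}
We have
\begin{equation}\label{div}
Q_{12}(f,g)=\partial_2(g\,\partial_1f)-\partial_1(g\,\partial_2f).
\end{equation}
Schwartz functions are multipliers of $\dot H^{1/2}$, so \eqref{div} defines a continuous antisymmetric map $\dot H^{1/2}\times\dot H^{1/2}\to\mathcal S'$. Equation \eqref{wave} is required to hold against test functions whose spatial Fourier transform lies in $C_0^\infty(\R^3\setminus\{0\})$.

Let $Q=Q_{12}$ and $u=\ep(a+iv)$ with $a,v$ real. As in \cite{klma}, antisymmetry gives $Q(\overline u,u)=2i\ep^2Q(a,v)$. Hence \eqref{wave} is equivalent to
\begin{equation}\label{split}
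\Box a=0,\qquad \Box v=2\ep|\nabla|^{-1}Q_{12}(a,v).
\end{equation}
If $a$ is radial and smooth, then
\begin{equation}\label{radial}
Q_{12}(a,f)=r^{-1}(\partial_ra)\,\Omega_{12}f.
\end{equation}

\subsection{Dirac operators}\label{sec-dirac}
Let $\alpha^j=\gamma^0\gamma^j=\left[\begin{smallmatrix}0&\sigma^j\\ \sigma^j&0\end{smallmatrix}\right]$, where $\sigma^j$ are the Pauli matrices. The matrices $\gamma^0,\alpha^1,\alpha^2,\alpha^3$ are Hermitian, anticommute, and square to the identity. With the skew-adjoint operator $L=\alpha\cdot\nabla+im\gamma^0$, equation \eqref{dirac} reads
\begin{equation}\label{dirac2}
(\partial_t+L)\psi=i(V*|\psi|^2)\psi.
\end{equation}
The free propagator is
$$e^{-tL}=\sum_\pm e^{\mp it\langle\nabla\rangle_m}\Pi_\pm,\qquad\Pi_\pm(\xi)=\frac12\Big(I\pm\frac{\alpha\cdot\xi+m\gamma^0}{\langle\xi\rangle_m}\Big).$$
We have $\|f\|_{H^s_1}^2=\|f\|_{H^s}^2+\sum_{i<j}\|\Omega_{ij}f\|_{H^s}^2$, and $\Omega_{ij}$ commutes with the Fourier transform. The symbols $\Pi_\pm$ and $\Omega_{ij}\Pi_\pm$ are bounded. Thus $\Pi_\pm$ is bounded on $H^s_1$, and $e^{-tL}$ is a uniformly bounded group there.

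\subsection{Analysis on the sphere}
The harmonic $Y(\omega)=\omega_1+i\omega_2$ satisfies $\Omega_{12}Y=iY$, $\Delta_{\Sp}Y=-2Y$, and
\begin{equation}\label{bessel}
\int_{\Sp}e^{-iz\theta\cdot\omega}Y(\omega)\,d\omega=-4\pi i\,z\,k(z)Y(\theta),\qquad k(z)=\frac{\sin z-z\cos z}{z^3}.
\end{equation}
To see this, differentiate $\int_{\Sp}e^{-i\xi\cdot\omega}d\omega=4\pi\sin|\xi|/|\xi|$. We have $|k(z)|+|k'(z)|\lesssim\langle z\rangle^{-2}$. Also
\begin{equation}\label{ode}
\int_0^z\sin(z-z')k(z')\,dz'=\frac12\Big(\frac{\sin z}z-\cos z\Big),
\end{equation}
because both sides solve $y''+y=k$ with $y(0)=y'(0)=0$.

For Theorem \ref{thm-gwp} we also need the dual trace lemma \cite[Theorem 1.1]{fawa}, \cite{hosh}: if $0<\nu<1$, then
\begin{equation}\label{trace}
\big\||x|^{-\frac12-\nu}\langle\Omega\rangle^\nu\,\widehat{g\,d\omega}\big\|_2\lesssim\|g\|_{L^2(\Sp)}.
\end{equation}

\subsection{Function spaces and auxiliary estimates}\label{sec-aux}
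This subsection is used only in Section 5. Fix $0<s<1$, put $\tau=\min\{s,\frac12\}$, and define
$$\|f\|_Z^2=\int_0^\infty\|f(r\,\cdot)\|_{H^{1+\tau}(\Sp)}^2\frac{r\,dr}{1+r},\qquad[n]_p=\int_0^\infty\|n(r\,\cdot)\|_{L^p(\Sp)}\frac{r\,dr}{1+r}.$$
The solution space is $X^s=C_b(\R;H^s_1)\cap L^2(\R;Z)$.

\begin{lem}\label{lem-mor}
We have $\|e^{\mp it\langle\nabla\rangle_m}f\|_{L^2_tZ}+\|e^{-tL}f\|_{L^2_tZ}\lesssim\|f\|_{H^s_1}$.
\end{lem}

\begin{proof}
By Section \ref{sec-dirac} it suffices to bound the first term. We argue as in \cite{fawa}. Write
$$e^{\mp it\langle\nabla\rangle_m}f(x)=(2\pi)^{-3}\int_0^\infty e^{\mp it\langle\rho\rangle_m}\Big(\int_{\Sp}e^{i\rho x\cdot\theta}\widehat f(\rho\theta)\,d\theta\Big)\rho^2d\rho.$$
Plancherel's theorem in $t$ contributes the Jacobian $\langle\rho\rangle_m/\rho$, and \eqref{trace}, rescaled by $\rho$, contributes $\rho^{2\nu-2}$. Thus
$$\big\||x|^{-\frac12-\nu}\langle\Omega\rangle^\nu e^{\mp it\langle\nabla\rangle_m}f\big\|_{L^2_{t,x}}^2\lesssim\int|\xi|^{2\nu-1}\langle\xi\rangle_m|\widehat f(\xi)|^2d\xi.$$
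Apply this to $\langle\Omega\rangle f$, with $\nu=\frac12$ for the part where $|\xi|\le1$ and with $\nu=\tau$ for the rest. In both cases $\nu\ge\tau$ and $(r(1+r))^{-1}\le r^{-1-2\nu}$, which gives the claim.
\end{proof}

\begin{lem}\label{lem-newton}
Let $0\le\nu<1$, $1\le p\le\infty$ and $K_\nu(x)=|x|^{-1-\nu}e^{-b|x|/2}$. Then
$$\|(K_\nu*|n|)(r\,\cdot)\|_{L^p(\Sp)}\lesssim(1+r^{-\nu})[n]_p.$$
\end{lem}

\begin{proof}
By Minkowski's inequality in $r'$ and Schur's test on the sphere, it suffices to show that
$$\int_{\Sp}K_\nu(r\omega-r'\omega')\,d\omega'=\frac{2\pi}{rr'}\int_{|r-r'|}^{r+r'}\ell^{-\nu}e^{-b\ell/2}\,d\ell\lesssim\frac{1+r^{-\nu}}{r'(1+r')}.$$
The interval of integration has length at most $2r$, so the $\ell$-integral is $O(r^{1-\nu}e^{-b|r-r'|/2})$. This is enough if $r'\le1$ or $r\le r'/2$. Otherwise $r\gtrsim1+r'$, and we use that the $\ell$-integral is $O(1)$.
\end{proof}

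\section{Growth of the critical norm: Proof of Theorem \ref{thm-wave}}
In this section $t\ge0$ and $0<\ep\le1$, and constants are independent of $t,\ep,\rho$. Fix a real $G\in C_0^\infty((1,2))$ such that $A=G''$ satisfies $\int A^2=1$. Define
$$a=\frac{A(r-t)}r,\qquad w^0=(\partial_1+i\partial_2)\frac{G(r-t)}r=\frac1r\Big(G'(r-t)-\frac{G(r-t)}r\Big)Y(\omega).$$
Both are smooth free waves supported in the shell $t+1\le r\le t+2$. Let $(f_0,f_1)$ be the Cauchy data of $a+i\operatorname{Re}w^0$ at $t=0$.

\subsection{Existence, uniqueness and energy bounds}
By \eqref{split}, the real part of any solution is $\ep a$, and $v$ solves a linear equation. By \eqref{div} and the Sobolev and H\"older inequalities,
\begin{align*}
\||\nabla|^{-1}Q_{12}(a,f)\|_{\dot H^{-1/2}}&\lesssim\|f\nabla a\|_{3/2}\lesssim\|\nabla a\|_3\|f\|_{\dot H^{1/2}},\\
\||\nabla|^{-1}Q_{12}(a,f)\|_2&\lesssim\|f\nabla a\|_2\lesssim\|\nabla a\|_3\|f\|_{\dot H^1}.
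\end{align*}
The first bound and Gronwall's inequality give uniqueness. The two bounds also show that the Picard iteration for
$$\Box w=2\ep|\nabla|^{-1}Q_{12}(a,w),\qquad(w,\partial_tw)|_{t=0}=(w^0,\partial_tw^0)|_{t=0},$$
converges on every bounded interval, both in $\dot H^{1/2}\times\dot H^{-1/2}$ and in $\dot H^1\times L^2$. This equation commutes with complex conjugation, so $u=\ep(a+i\operatorname{Re}w)$ is the solution of \eqref{wave}.

By \eqref{radial} and \eqref{bessel}, each iterate is a radial function times $Y$. Therefore
\begin{equation}\label{w-eq}
w=\frac{\beta(t,r)}rY(\omega),\qquad\Box w=2i\ep|\nabla|^{-1}\big(r^{-1}(\partial_ra)w\big).
\end{equation}
The real and imaginary parts of $w$ differ by a rotation, whence
\begin{equation}\label{u-w}
\|u(t)\|_{\dot H^{1/2}}\ge\frac{\ep}{\sqrt2}\|w(t)\|_{\dot H^{1/2}}.
\end{equation}

\begin{lem}\label{lem-energy}
We have $\|\partial w(t)\|_2\lesssim1$, $\|\Box w(t)\|_2\lesssim\ep\langle t\rangle^{-4/3}$ and $\|\partial(w-w^0)(t)\|_2\lesssim\ep$.
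\end{lem}

\begin{proof}
For a test function $\varphi$, integration by parts in $r$ gives
$$\int r^{-1}(\partial_ra)\,w\varphi\,dx=-\int a\,\big(r^{-1}\partial_r(w\varphi)+r^{-2}w\varphi\big)\,dx.$$
The shell has volume $O(\langle t\rangle^2)$, so $\|r^{-1}a\|_3+\|r^{-2}a\|_{3/2}\lesssim\langle t\rangle^{-4/3}$. Since $\dot H^1\subset L^6$, the right side above is $O(\langle t\rangle^{-4/3}\|\nabla w\|_2\|\nabla\varphi\|_2)$. By duality and \eqref{w-eq},
$$\|\Box w\|_2\lesssim\ep\langle t\rangle^{-4/3}\|\nabla w\|_2.$$
The energy inequality and Gronwall's inequality now give all three bounds.
\end{proof}

In particular $u$ does scatter in the energy norm as $t\to+\infty$. The growth will come from low frequencies.

\subsection{The outgoing charge}
We have $\|\nabla w\|_2^2\approx\int_0^\infty(|\beta_r|^2+r^{-2}|\beta|^2)\,dr$ and $\Box w=r^{-1}(\beta_{tt}-\beta_{rr}+2r^{-2}\beta)Y$. Hence $\beta(t,0)=0$, and Lemma \ref{lem-energy} gives in turn
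\begin{equation}\label{beta}
\|\beta_r\|_{L^2(dr)}\lesssim1,\qquad|\beta|\lesssim r^{1/2},\qquad\|\beta_{tt}-\beta_{rr}\|_{L^2(t+1,t+2)}\lesssim\langle t\rangle^{-4/3}.
\end{equation}
The quantity which plays the role of the radiated charge is
$$M(t)=\int A(r-t)\beta_r(t,r)\,dr.$$

\begin{lem}\label{lem-charge}
There is a constant $M_\infty=1+O(\ep)$ such that
$$\int_0^t(M(t')-M_\infty)\,dt'=O(\langle t\rangle^{2/3}).$$
\end{lem}

\begin{proof}
We have $2M=E+P'$, where
$$E(t)=\int A(r-t)(\beta_r-\beta_t)\,dr,\qquad P(t)=\int A(r-t)\beta\,dr.$$
By \eqref{beta}, $P=O(\langle t\rangle^{1/2})$ and $E'=\int A(r-t)(\beta_{rr}-\beta_{tt})\,dr=O(\langle t\rangle^{-4/3})$. Thus $E=2M_\infty+O(\langle t\rangle^{-1/3})$ for some constant $M_\infty$, and the integral bound follows.

If $w$ is replaced by $w^0$ in the definition of $M$, the result is $\int A^2+O(\langle t\rangle^{-1})$. By Lemma \ref{lem-energy}, therefore, $M(t)=1+O(\ep+\langle t\rangle^{-1})$. Averaging over $[0,t]$ and letting $t\to\infty$ gives $M_\infty=1+O(\ep)$.
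\end{proof}

We fix $\ep_0$ so small that $|M_\infty|\ge\frac12$ whenever $\ep\le\ep_0$.

\subsection{Low frequencies}
By \eqref{w-eq} and \eqref{bessel},
$$\widehat{\Box w}(t,\rho\theta)=8\pi\ep\,Y(\theta)\int r(\partial_ra)\,\beta\,k(\rho r)\,dr.$$
Since $r\partial_ra=A'(r-t)-r^{-1}A(r-t)$, integration by parts turns the integral into
$$-\int A(r-t)\Big(\beta_r\,k(\rho r)+\frac\beta r\big(k(\rho r)+\rho r\,k'(\rho r)\big)\Big)dr.$$
The functions $k(z)$ and $zk'(z)$ are bounded. In particular $k(\rho r)=k(\rho t)+O(\langle t\rangle^{-1})$ on the shell. With \eqref{beta} we obtain, uniformly in $\rho$,
\begin{equation}\label{source}
\widehat{\Box w}(t,\rho\theta)=-8\pi\ep\,Y(\theta)\big(M(t)k(\rho t)+O(\langle t\rangle^{-1/2})\big).
\end{equation}

Let $t\ge1$ and put $J(t')=\sin(\rho(t-t'))\,k(\rho t')$. Then $J(t)=0$ and
$$\int_0^t|J'|\,dt'\lesssim\int_0^\infty\rho\langle\rho t'\rangle^{-2}dt'\lesssim1.$$
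Integrating by parts and using Lemma \ref{lem-charge}, we find $\int_0^tJ\,(M-M_\infty)\,dt'=O(t^{2/3})$. Duhamel's formula, \eqref{source} and \eqref{ode} now yield
\begin{align*}
(\widehat w-\widehat{w^0})(t,\rho\theta)&=-\frac{8\pi\ep\,Y(\theta)}\rho\Big(M_\infty\int_0^tJ\,dt'+O(t^{2/3})\Big)\\
&=\frac{4\pi\ep\,Y(\theta)}{\rho^2}\Big(M_\infty\cos(\rho t)+O\big((\rho t)^{-1}+\rho t^{2/3}\big)\Big).
\end{align*}
For $t^{-9/10}\le\rho\le t^{-4/5}$ the last error term is $O(t^{-1/10})$. Hence, for $t$ larger than a constant independent of $\ep$,
$$\|(w-w^0)(t)\|_{\dot H^{1/2}}^2\gtrsim\ep^2\int_{t^{-9/10}}^{t^{-4/5}}\big|M_\infty\cos(\rho t)+O(t^{-1/10})\big|^2\frac{d\rho}\rho\gtrsim\ep^2\log t.$$
The free wave $w^0$ is bounded in $\dot H^{1/2}$. Thus \eqref{u-w} gives \eqref{growth}, after enlarging $C$ to cover bounded $t$. A scattering solution would be bounded in $\dot H^{1/2}$, so $u$ does not scatter.

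Finally, $u_\lambda(t,x)=\lambda u(\lambda t,\lambda x)$ also solves \eqref{wave}. Its data have the same norm in $\dot H^{1/2}_\sigma\times\dot H^{-1/2}_\sigma$ as those of $u$, while $\|u_\lambda(T)\|_{\dot H^{1/2}}=\|u(\lambda T)\|_{\dot H^{1/2}}$. Choosing first $\ep$ small and then $\lambda$ large completes the proof of Theorem \ref{thm-wave}. \qed

\begin{rem}
If $Q$ contains $Q_0$ with a coefficient $c_0\ne0$, there is a more immediate obstruction. Take $u_0=0$ and $0\ne u_1\in C_0^\infty$, and let $u$ be any solution with $\partial u\in C_tL^2_x$. The forms $Q_{ij}(\overline u,u)$ have integral zero, so Duhamel's formula gives
$$\lim_{\xi\to0}|\xi|\,\widehat{\partial_tu}(t,\xi)=c_0\int_0^t\big(\|\partial_tu\|_2^2-\|\nabla u\|_2^2\big)\,dt'.$$
This is nonzero for small $t>0$, and then $\partial_tu(t)\notin\dot H^{-1/2}$.
\end{rem}

\section{Thin outgoing shells: Proof of Theorem \ref{thm-ill}}
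We place charge of order $\ep^2$ on an outgoing shell of radius $r_0$ and thickness $h$. Its own potential gives it an angle-dependent phase of size $\ep^2\log(1/r_0)$. The parameters will be chosen in the order $\ep,r_0,h$. Constants in this section may depend on $\ep,r_0,T$, but not on $h\in(0,\frac12)$ or on the admissible solution.

\subsection{An approximate solution}
Put $\alpha_\omega=\alpha\cdot\omega$ and
$$\chi(\omega)=\ep\sqrt{1+\omega_1/2}\;(1,\,0,\,\omega_3,\,\omega_1+i\omega_2)^T.$$
Then $\alpha_\omega\chi=\chi$ and $|\chi|^2=\ep^2(2+\omega_1)$. Define
$$U(r\omega)=\int_{\Sp}V(r\omega-r\omega')|\chi(\omega')|^2d\omega',\qquad\Phi(r\omega)=\int_{r_0}^rU(r'\omega)\,dr'.$$
By symmetry about the axis $\omega$ and the substitution $\ell=|\omega-\omega'|$,
\begin{equation}\label{kappa}
U=\ep^2\big(2\kappa_0(r)+\kappa_1(r)\omega_1\big),\qquad\kappa_j(r)=\frac1{2r}\int_0^2e^{-br\ell}\Big(1-\frac{\ell^2}2\Big)^jd\ell.
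\end{equation}
So $U$ and $\Phi$ are smooth for $r>0$, and $r\kappa_1(r)\to\frac13$ as $r\to0$.

Let $B_0=r^{-1}e^{i\Phi}\chi$ and $B_1=\frac12(L-iU)B_0$. The anticommutation relations give the operator identity $\alpha_\omega L+L\alpha_\omega=2(\partial_r+r^{-1})$. Since $\alpha_\omega B_0=B_0$, it follows that
$$(\alpha_\omega+1)B_1=(\partial_r+r^{-1}-iU)B_0=0.$$
Fix $g\in C_0^\infty((0,1))$ with $\int|g'|^2=1$, put $z=(r-r_0-t)/h$, and define
$$\phi_0=h^{-1/2}g'(z)B_0,\qquad\phi=\phi_0+h^{1/2}g(z)B_1,\qquad\psi_0=\phi_0|_{t=0}.$$
For $0\le t\le T$, the functions $\phi_0$ and $\phi$ are smooth, of size $O(h^{-1/2})$, and supported in $\Sigma_t=\{r_0+t\le r\le r_0+t+h\}$. We have $(\partial_t+\alpha\cdot\nabla)z=h^{-1}(\alpha_\omega-1)$, $(\alpha_\omega-1)B_0=0$ and $(\alpha_\omega-1)B_1=-2B_1$. Hence the terms of order $h^{-3/2}$ and $h^{-1/2}$ cancel in
$$R:=(\partial_t+L-iU)\phi=h^{1/2}g(z)(L-iU)B_1.$$
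Consequently
\begin{equation}\label{resid}
\|R\|_2+\|\phi-\phi_0\|_2\lesssim h.
\end{equation}

\begin{lem}\label{lem-shell}
Let $\Lambda=\sqrt{\log(1/h)}$. For $0\le t\le T$ and $n\in L^1(\R^3)$,
$$\|(V*|\phi_0|^2-U)\phi\|_2\lesssim h^{1/2},\qquad\|(V*n)\phi\|_2\lesssim\Lambda\|n\|_1.$$
\end{lem}

\begin{proof}
With $r'=r_0+t+hz'$ we have
$$(V*|\phi_0|^2)(r\omega)=\int_0^1|g'(z')|^2\int_{\Sp}V(r\omega-r'\omega')|\chi(\omega')|^2d\omega'\,dz'.$$
Whenever $r,r'\ge r_0$ we have $|r\omega-r'\omega'|\ge r_0|\omega-\omega'|$. So for $r\omega\in\Sigma_t$,
$$|V(r\omega-r'\omega')-V(r\omega-r\omega')|\lesssim\min\Big\{\frac1{|\omega-\omega'|},\frac h{|\omega-\omega'|^2}\Big\}\le\frac{h^{1/2}}{|\omega-\omega'|^{3/2}}.$$
The right side is integrable in $\omega'$, and the first bound follows.

The shell $\Sigma_t$ has volume $O(h)$, and it meets any ball of radius $\ell$ in a set of volume $O(\ell^2\min\{\ell,h\})$. Summing over dyadic $\ell\le1$ gives
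$$\sup_y\|V(\cdot-y)\phi\|_2^2\lesssim1+h^{-1}\sum_{\ell\le1}\min\{\ell,h\}\lesssim\Lambda^2.$$
The second bound follows by Minkowski's inequality.
\end{proof}

\subsection{Stability}
Let $\psi$ be an admissible solution with data $\psi_0$. Put $W=V*|\psi|^2$ and $d(t)=\|\psi(t)-\phi(t)\|_2$. Note that $W\in C_tL^2_x$, since $V\in L^2$. We have
$$(\partial_t+L-iW)\phi=S,\qquad S=R+i(U-W)\phi.$$
Since $\||\psi|^2-|\phi_0|^2\|_1\lesssim d+h$, Lemma \ref{lem-shell} and \eqref{resid} give $\|S\|_2\lesssim h^{1/2}+\Lambda d$.

We may test \eqref{dirac2} against $\phi$. As $L-iW$ is skew-symmetric, we get $\frac d{dt}\langle\psi,\phi\rangle=\langle\psi,S\rangle$ and $\frac d{dt}\|\phi\|_2^2=2\operatorname{Re}\langle\phi,S\rangle$. Together with $\|\psi(t)\|_2\le\|\psi_0\|_2$, this yields
$$d(t)^2\le d(0)^2+2\int_0^td\,\|S\|_2\,dt'\lesssim h+\Lambda\int_0^td^2\,dt'.$$
By Gronwall's inequality $d(T)^2\lesssim he^{C\Lambda}$. Since $\Lambda=o(\log(1/h))$, we conclude that
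\begin{equation}\label{close}
\|\psi(T)-\phi_0(T)\|_2\to0\qquad\text{as }h\to0,
\end{equation}
uniformly over admissible solutions.

\subsection{Inflation}
As $h\to0$ we have $\|\psi_0\|_{L^2_\sigma}\to\|\chi\|_{H^\sigma(\Sp)}$, because $\Phi=0$ at $r=r_0$. Similarly $\|\Omega_{12}^2\phi_0(T)\|_2$ stays bounded, and
$$\|\Omega_{12}\phi_0(T)\|_2\to\Gamma:=\big\|\Omega_{12}\big(e^{i\Phi((r_0+T)\,\cdot)}\chi\big)\big\|_{L^2(\Sp)}.$$
By \eqref{kappa},
$$\Gamma\ge\ep^2\|\omega_2\chi\|_{L^2(\Sp)}\int_{r_0}^{r_0+T}\kappa_1(r)\,dr-\|\Omega_{12}\chi\|_{L^2(\Sp)},$$
which tends to infinity as $r_0\to0$. Choose $\ep$ so that $\|\chi\|_{H^\sigma(\Sp)}<\delta$, and then $r_0$ so that $\Gamma>N$.

If $\psi(T)\notin L^2_1$ there is nothing to prove. Otherwise \eqref{close} gives
$$\|\Omega_{12}\psi(T)\|_2\,\|\Omega_{12}\phi_0(T)\|_2\ge|\langle\psi(T),\Omega_{12}^2\phi_0(T)\rangle|=\Gamma^2+o(1).$$
For small $h$ we obtain $\|\psi_0\|_{L^2_\sigma}\le\delta$ and $\|\psi(T)\|_{L^2_1}\ge N$. This proves Theorem \ref{thm-ill}. \qed

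\begin{rem}\label{rem-lemma}
One can also see directly that the bilinear estimate \cite[Lemma 4.1]{hong} fails. Let $f\ne0$ be a radial Schwartz function with Fourier support in $|\xi|\approx1$, and put $u_\lambda=e^{-it\langle\nabla\rangle_m}[\lambda^{3/2}f(\lambda\,\cdot)]$. By dominated convergence, as $\lambda\to\infty$,
$$\widehat{|u_\lambda|^2}(t,\xi)\to(2\pi)^{-3}\int e^{-it\xi\cdot\eta/|\eta|}|\widehat f(\eta)|^2d\eta=\|f\|_2^2\,\frac{\sin(t|\xi|)}{t|\xi|}.$$
So the part of $|u_\lambda|^2$ at frequencies $|\xi|\lesssim1$ does not tend to zero in $L^2([0,1]\times\R^3)$. That lemma would make it $O(\lambda^{-1/8})$.
\end{rem}

\section{Trilinear estimates: Proof of Theorem \ref{thm-gwp}}
The nonlinear analysis consists of one estimate at fixed time.

\begin{lem}\label{lem-tri}
We have $\|[V*(f_1^\dagger f_2)]f\|_{H^s_1}\lesssim\|f_1\|_Z\|f_2\|_Z\|f\|_{H^s_1}$.
\end{lem}

\begin{proof}
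We use a local version of Stein's square function \cite{stein},
$$Df(x)=\Big(\int_{|y|\le1}\frac{|f(x+y)-f(x)|^2}{|y|^{3+2s}}\,dy\Big)^{1/2},$$
and put $f^\sharp=(1+|x|^{-s})|f|+Df$. By Plancherel's theorem $\|f\|_{H^s}\approx\|f\|_2+\|Df\|_2$. Hardy's inequality then gives $\|f^\sharp\|_2\lesssim\|f\|_{H^s}$.

The map $f\mapsto f^\sharp$ is pointwise sublinear and commutes with every rotation $\mathcal R$. Thus $|f^\sharp\circ\mathcal R-f^\sharp|\le(f\circ\mathcal R-f)^\sharp$, and taking difference quotients gives $\|\Omega_{ij}f^\sharp\|_2\lesssim\|\Omega_{ij}f\|_{H^s}$. By Sobolev embedding on $\Sp$,
\begin{equation}\label{sharp}
\|f^\sharp\|_{L^2_rL^q_\omega}\lesssim\|f\|_{H^s_1}\qquad(2\le q<\infty).
\end{equation}

Next we claim that $V\lesssim K_0$ and $DV\lesssim K_s$, with $K_\nu$ as in Lemma \ref{lem-newton}. The first bound is clear. For $|x|\ge2$ the second follows from $|V(x+y)-V(x)|\lesssim|y|e^{-b|x|}$. For $|x|\le2$,
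$$DV(x)^2\lesssim\int_{|y|\le|x|/2}\frac{|x|^{-4}|y|^2}{|y|^{3+2s}}\,dy+\int_{|y|\ge|x|/2}\frac{|x|^{-2}+|x+y|^{-2}}{|y|^{3+2s}}\,dy=C|x|^{-2-2s}.$$

Let $W=V*n$. By the claim and Minkowski's inequality, $|W|\lesssim K_0*|n|$ and $DW\lesssim K_s*|n|$. Write
$$(Wf)(x+y)-(Wf)(x)=W(x+y)\big(f(x+y)-f(x)\big)+\big(W(x+y)-W(x)\big)f(x).$$
The change of variables $(x,y)\mapsto(x+y,-y)$ in the first term shows that $\|D(Wf)\|_2\le\|W\,Df\|_2+\|f\,DW\|_2$. H\"older's inequality on each sphere and Lemma \ref{lem-newton} now give
\begin{equation}\label{product}
\|(V*n)f\|_{H^s}\lesssim[n]_p\,\|f^\sharp\|_{L^2_rL^q_\omega},\qquad\frac1p+\frac1q=\frac12.
\end{equation}

Take $n=f_1^\dagger f_2$ and $p_0=2/(1-\tau)$. The embeddings $H^{1+\tau}(\Sp)\subset L^\infty(\Sp)$ and $H^\tau(\Sp)\subset L^{p_0}(\Sp)$, with the Cauchy--Schwarz inequality in $r$, yield
$$[n]_\infty+[\Omega_{ij}n]_{p_0}\lesssim\|f_1\|_Z\|f_2\|_Z.$$
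Since $V$ is radial,
$$\Omega_{ij}[(V*n)f]=(V*n)\Omega_{ij}f+(V*\Omega_{ij}n)f.$$
To $(V*n)f$ and $(V*n)\Omega_{ij}f$ we apply \eqref{product} with $(p,q)=(\infty,2)$. To the last term we apply it with $(p,q)=(p_0,2/\tau)$, and then use \eqref{sharp}.
\end{proof}

By Lemma \ref{lem-mor} and Minkowski's inequality,
$$\Big\|e^{-tL}\psi_0+i\int_0^te^{-(t-t')L}F(t')\,dt'\Big\|_{X^s}\lesssim\|\psi_0\|_{H^s_1}+\|F\|_{L^1_tH^s_1}.$$
By Lemma \ref{lem-tri},
\begin{equation}\label{tri}
\|[V*(\psi_1^\dagger\psi_2)]\psi_3\|_{L^1_tH^s_1}\lesssim\|\psi_1\|_{L^2_tZ}\|\psi_2\|_{L^2_tZ}\|\psi_3\|_{L^\infty_tH^s_1}.
\end{equation}
For small data the Duhamel map of \eqref{dirac2} is therefore a contraction on a small ball of $X^s$. This gives a global solution depending in a Lipschitz way on $\psi_0$.

Uniqueness holds in all of $X^s$. Indeed, when \eqref{tri} is applied to the difference of two solutions, each term contains the $L^2_tZ$ norm of one of the solutions, and this norm is small on short intervals.

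Since the nonlinearity lies in $L^1_tH^s_1$, the function $e^{tL}\psi(t)$ converges in $H^s_1$ as $t\to\pm\infty$, so $\psi$ scatters. For \eqref{boson} one replaces $e^{-tL}$ by $e^{-it\langle\nabla\rangle_m}$ throughout. This proves Theorem \ref{thm-gwp}. \qed

\end{document}
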